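\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Cr}{C^*_{r}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\spec}{spec}

\title{On Positivity and Strict Positivity for\\ Convolution Operators on Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An element of the group ring of a discrete group $\Gamma$ acts on $\ell^2(\Gamma)$ by convolution. A self-adjoint element is \emph{positive} if the spectrum of this operator lies in $[0,\infty)$, and \emph{strictly positive} if it lies in $(0,\infty)$. Deciding these properties amounts to comparing an operator norm with a rational number. Over a hyperbolic group, such norms can be approximated to any precision.

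We prove that they cannot be compared exactly: there is a torsion-free hyperbolic group for which positivity and strict positivity are both undecidable. This follows from a reduction of submonoid membership in an arbitrary group $G$ to each of the two problems for the free product $G*\F_2$. The reduction also gives undecidability for the right-angled Artin group of the path on four vertices and for the braid groups on at least four strands. By a separate argument, strict positivity is undecidable for $\F_2\times\F_2$, and positivity is undecidable for $\F_2\times\F_2\times\Z$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Convolution operators} of finite range are the local, translation-invariant operators on the Cayley graph of a group. They include the transition operators of finitely supported random walks, discrete Laplacians, and many tight-binding Hamiltonians. A classical example is due to Kesten~\cite{Kes59}, who showed that on the free group $\F_2=\langle x,y\rangle$ one has
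\[
\norm{x+x^{-1}+y+y^{-1}}=2\sqrt3 ,
\]
and who characterised amenable groups by the values of such norms.

To be precise, let $\Gamma$ be a finitely generated group. An element $a=\sum_g a(g)\,g$ of the group ring $\C[\Gamma]$ acts on $\ell^2(\Gamma)$ through the left regular representation, and we identify $a$ with this operator. Its adjoint is $a^*=\sum_g\overline{a(g)}\,g^{-1}$. The \emph{Positivity Problem} for $\Gamma$ asks whether a given self-adjoint element with Gaussian integer coefficients satisfies $a\ge0$. The \emph{Strict Positivity Problem} asks whether $a\ge\varepsilon$ for some $\varepsilon>0$. These are equivalent to deciding the inequalities $\norm b\le q$ and $\norm b<q$, respectively, for a group ring element $b$ and a rational number $q$. The second problem also includes that of deciding whether $b$ is invertible, that is, whether its spectrum has a gap at zero.

For $\Z^d$, the Fourier transform turns both problems into sentences about real polynomials, so both are decidable. Free groups also have an exact theory. Their Green functions are algebraic~\cite{Aom84,Lal93}, and the norms of linear combinations of the generators are given by finite-dimensional variational formulas~\cite{AO76,Leh99}. It is natural to ask whether any such theory exists for hyperbolic groups, which share many algorithmic properties with free groups. Little is known. For instance, the spectral radius of the simple random walk on the surface group of genus two is, to our knowledge, available only through numerical bounds~\cite{Gou15}. Approximation is not the difficulty: the rapid decay property~\cite{Haa79,dlH88,Jol90} yields an algorithm that computes these norms to any precision.

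Algorithmic questions about norms in group rings were studied systematically by Fritz, Netzer, and Thom~\cite{FNT14}. The undecidability results closest to ours are the following. Mehta, Slofstra, and Zhao~\cite{MSZ23} showed that, for a product of two non-abelian free groups, one cannot decide whether an element is positive in \emph{every} unitary representation. In that setting a representation can be built to suit each instance, whereas here it is fixed. For the regular representation, Grabowski~\cite{Gra15} showed that triviality of the kernel is undecidable over a product of lamplighter groups, using the projections supplied by torsion elements.

In this paper we settle the decidability question for the class of hyperbolic groups. The mechanism is as follows. In a free product, the radius of convergence of certain resolvent series is exactly determined by an $\ell^2$-norm. We construct operators whose $\ell^2$-norm equals a known number, up to a correction that vanishes precisely when a given element lies outside a given submonoid. The correction can be too small for any computable lower bound, but it still moves the edge of the spectrum.

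\medskip
\noindent\textbf{\textsf{Main results.}}
We prove the following.
\begin{enumerate}
\item For every finitely generated group $G$, the Submonoid Membership Problem for $G$ reduces to the Strict Positivity Problem, and to the complement of the Positivity Problem, for $G*\F_2$ (Theorem~\ref{thm:reduction}).
\item Both problems are undecidable for some torsion-free hyperbolic group, for the right-angled Artin group of the path on four vertices, and for the braid groups $B_n$ with $n\ge4$ (Theorem~\ref{thm:hyperbolic}).
\item Strict Positivity is undecidable for $\F_2\times\F_2$, and Positivity is undecidable for $\F_2\times\F_2\times\Z$ (Theorem~\ref{thm:products}).
\end{enumerate}

\section{Preliminaries}

\subsection{Convolution operators}\label{sub:conv}

The \emph{reduced $C^*$-algebra} $\Cr(\Gamma)$ is the closure of $\C[\Gamma]$ in the operator norm $\norm{\cdot}$ on $\ell^2(\Gamma)$. Let $(e_g)_{g\in\Gamma}$ be the standard basis of $\ell^2(\Gamma)$. The \emph{coefficients} of $x\in\Cr(\Gamma)$ are the numbers $x(g)=\langle xe_1,e_g\rangle$, and $\tau(x)=x(1)$ is a faithful tracial state. We call $x$ \emph{centred} if $\tau(x)=0$, and we write
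\[
\norm x_2^2=\tau(x^*x)=\sum_g|x(g)|^2,\qquad \norm x_4^4=\norm{x^*x}_2^2=\norm{xx^*}_2^2 .
\]
In the two problems below, group elements are given as words in a fixed finite generating set.

\begin{problem}[\textsc{Positivity}]
Given a self-adjoint $a\in\Z[\iu][\Gamma]$, decide whether $\spec(a)\subset[0,\infty)$.
\end{problem}

\begin{problem}[\textsc{Strict Positivity}]
Given a self-adjoint $a\in\Z[\iu][\Gamma]$, decide whether $\spec(a)\subset(0,\infty)$.
\end{problem}

Since denominators can be cleared, we also allow coefficients in $\Q(\iu)$. A subgroup $\Lambda\le\Gamma$ gives an isometric inclusion $\Cr(\Lambda)\subset\Cr(\Gamma)$, which preserves spectra. Hence undecidability passes from a finitely generated subgroup to the whole group.

An element $b\in\Cr(\Gamma)$ is invertible if and only if $b^*b$ is strictly positive. Indeed, in the latter case $U=b(b^*b)^{-1/2}$ is an isometry, and the projection $1-UU^*$ has trace zero and so vanishes.

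We shall use the following test for non-invertibility.

\begin{lemma}\label{lem:critical}
Suppose that $z\in\Cr(\Gamma)$ has spectral radius at most $1$, and that the vectors $z^ne_1$ with $n\ge0$ are orthonormal. Then $1-z$ is not invertible.
\end{lemma}

\begin{proof}
For $0<t<1$ we have $(1-tz)^{-1}=\sum_n t^nz^n$, and so $\norm{(1-tz)^{-1}}^2\ge 1/(1-t^2)$. If $1-z$ were invertible, these norms would remain bounded as $t\to1$.
\end{proof}

\subsection{Rapid decay}\label{sub:rd}

The group $\Gamma$ has \emph{rapid decay} if there are positive integers $C$ and $s$ such that
\begin{equation}\label{eq:rd}
\norm x\le C(1+L)^s\norm x_2
\end{equation}
whenever $x\in\C[\Gamma]$ is supported on elements of word length at most $L$. This holds for free groups~\cite{Haa79}, for hyperbolic groups~\cite{dlH88,Jol90}, and for direct products of two groups with rapid decay~\cite{Jol90}. In such a group, the spectral radius of $x\in\C[\Gamma]$ equals $\lim_n\norm{x^n}_2^{1/n}$. If $x$ is self-adjoint then, more precisely,
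\[
\norm{x^n}_2^{1/n}\le\norm x\le\bigl(C(1+nL)^s\bigr)^{1/n}\norm{x^n}_2^{1/n}.
\]
When the word problem is solvable, these bounds are computable. Applying them to $x=b^*b$, one can approximate $\norm b$ to any precision.

\subsection{Free products}

Let $\Gamma=A_1*A_2$. For $j\in\{1,2\}$, let $\Pi_j$ be the orthogonal projection onto the closed span of those $e_g$ for which the reduced word $g$ does not begin with a letter of $A_j$. This includes $g=1$. Then
\begin{equation}\label{eq:proj}
(1-\Pi_1)(1-\Pi_2)=0,\qquad \Pi_jx\Pi_j=\tau(x)\Pi_j\quad\text{for } x\in\Cr(A_j).
\end{equation}
The first identity holds because no word begins with letters from both factors. The second is clear when $x$ is a group element, and extends by linearity and continuity.

The next result is due to Haagerup and Larsen~\cite{HL00}. A proof is included in Appendix~\ref{app:HL}.

\begin{proposition}\label{prop:HL}
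Let $x\in\Cr(A_1)$ and $y\in\Cr(A_2)$ be centred. Then $1-yx$ is invertible if $\norm x_2\norm y_2<1$, and it is not invertible if $\norm x_2\norm y_2=1$.
\end{proposition}

\subsection{Membership problems}

The \emph{Submonoid Membership Problem} for a finitely generated group $G$ asks, given $g,h_1,\dots,h_k\in G$, whether $g$ lies in the monoid generated by $h_1,\dots,h_k$. It contains subgroup membership as a special case. We write
\[
A(P_4)=\langle x_1,x_2,x_3,x_4\mid [x_1,x_2]=[x_2,x_3]=[x_3,x_4]=1\rangle
\]
for the right-angled Artin group of the path on four vertices. We need two sources of undecidability and two embeddings.

\begin{theorem}\label{thm:known}\hfil
\begin{enumerate}
\item \emph{(Rips~\cite{Rip82})} There is a torsion-free hyperbolic group with a finitely generated subgroup in which membership is undecidable.
\item \emph{(Lohrey and Steinberg~\cite{LS08})} The Submonoid Membership Problem for $A(P_4)$ is undecidable.
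\item \emph{(Kim and Koberda~\cite{KK13})} The right-angled Artin group of every finite forest embeds in $A(P_4)$. In particular, $A(P_4)*\F_2$ embeds in $A(P_4)$.
\item \emph{(Droms, Lewin, and Servatius~\cite{DLS91})} The group $A(P_4)$ embeds in the braid group $B_4$.
\end{enumerate}
\end{theorem}

\section{Reductions from Submonoid Membership}\label{sec:reduction}

This section relates membership in a group $G$ to spectra over $G*\F_2$. No assumption on $G$ is needed beyond finite generation.

\begin{theorem}\label{thm:reduction}
Let $g,h_1,\dots,h_k\in G$, and let $M$ be the monoid generated by $h_1,\dots,h_k$. From these data one can compute
\begin{enumerate}
\item a self-adjoint element of $\Z[G*\F_2]$ that is strictly positive if and only if $g\in M$, and
\item a self-adjoint element of $\Z[\iu][G*\F_2]$ that is positive if and only if $g\notin M$.
\end{enumerate}
\end{theorem}

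We record the consequences first.

\begin{theorem}\label{thm:hyperbolic}
\textsc{Positivity} and \textsc{Strict Positivity} are both undecidable
\begin{enumerate}
\item for some torsion-free hyperbolic group, and
\item for every finitely generated group containing $A(P_4)$, and in particular for $B_n$ with $n\ge4$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is the group of Theorem~\ref{thm:known}(1), then $G*\F_2$ is torsion-free and hyperbolic, and Theorem~\ref{thm:reduction} applies. For the second item, take $G=A(P_4)$ and use Theorem~\ref{thm:known}(2)--(4).
\end{proof}

Thus the algebraic description of norms over free groups has no effective extension to hyperbolic groups.

\begin{corollary}
For the hyperbolic group $\Gamma$ of Theorem~\ref{thm:hyperbolic}, no algorithm takes $b\in\Z[\Gamma]$ and returns a non-zero integer polynomial that vanishes at $\norm b$.
\end{corollary}

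\begin{proof}
With the approximations of Subsection~\ref{sub:rd}, such a polynomial would let us compare $\norm b$ with any integer. But a self-adjoint $a\in\Z[\Gamma]$ is strictly positive if and only if $\norm{N-a}<N$, where $N=\sum_g|a(g)|$. This is undecidable by Theorem~\ref{thm:reduction}(1).
\end{proof}

The proof of Theorem~\ref{thm:reduction} occupies four subsections. Subsection~\ref{sub:column} constructs operators of known $\ell^2$-norm whose coefficients detect membership in $M$. This suffices for the first item (Subsection~\ref{sub:strict}). For the second item, we locate the top of the spectrum of certain operators in terms of two moments (Subsection~\ref{sub:edge}), and then control both moments at once (Subsection~\ref{sub:pos}). We shall adjoin finitely many free generators to $G$ as needed. This is harmless, because $G*F$ embeds effectively in $G*\F_2$ for every finitely generated free group $F$.

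\subsection{Operators of known \texorpdfstring{$\ell^2$}{l2}-norm}\label{sub:column}

Put
\[
D=\sum_{j=1}^k(1-h_j),\qquad E=1+D .
\]
The element $E$ is invertible in $\ell^1(G)$, with inverse
\[
f=\sum_{n=0}^\infty\frac{(h_1+\dots+h_k)^n}{(k+1)^{n+1}} .
\]
The coefficients of $f$ are non-negative and sum to $1$. Moreover,
\begin{equation}\label{eq:member}
f(g)>0\quad\text{if and only if}\quad g\in M .
\end{equation}
We have no formula for $\norm f_2$. The next lemma adds terms to $f$ so that this unknown quantity cancels.

\begin{lemma}\label{lem:column}
Let $m\ge k+2$ be a power of $4$, and let $v$ be a new free generator. One can compute $q_0,\dots,q_{m-1}\in\Q[G*\langle v\rangle]$ such that the operators $W_j=q_jf$ have real coefficients and satisfy
\[
\sum_{j=0}^{m-1}W_j^*W_j=1,\qquad \norm{W_j}_2^2=\frac1m,\qquad W_0(g)=\frac{f(g)}{\sqrt m}.
\]
\end{lemma}

\begin{proof}
Let $p_0=1$, let $p_l=1-h_l$ for $1\le l\le k$, let $p_{k+1}=D$, and let $p_l=0$ for $k+1<l<m$. Since $\sum_{l=1}^k(1-h_l)^*(1-h_l)=D+D^*$, we have
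\[
\sum_l p_l^*p_l=1+D+D^*+D^*D=E^*E .
\]
Hence $\sum_l(p_lf)^*(p_lf)=1$, and taking traces gives $\sum_l\norm{p_lf}_2^2=1$.

Let $(\epsilon_{jl})_{0\le j,l<m}$ be Sylvester's Hadamard matrix. Its entries are $\pm1$, its columns are orthogonal, and $\epsilon_{00}=1$. Define
\[
q_j=\frac1{\sqrt m}\sum_{l=0}^{m-1}\epsilon_{jl}\,v^lp_l .
\]
Orthogonality of the columns gives $\sum_jq_j^*q_j=\sum_lp_l^*p_l$, which proves the first identity. The operators $v^lp_lf$ are supported on the pairwise disjoint cosets $v^lG$. This proves the other two.
\end{proof}

\subsection{Strict Positivity}\label{sub:strict}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}(1)]
Let $w$ be a further free generator, and put
\[
x=\tfrac15\,v\bigl(3g-4\sqrt m\,W_0\bigr)\in\Cr(G*\langle v\rangle).
\]
The operator $x$ is supported on cosets $v^lG$ with $l\ge1$, so it is centred. By Lemma~\ref{lem:column},
\[
\norm x_2^2=\frac{9+16-24f(g)}{25}=1-\frac{24}{25}f(g).
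\]
Apply Proposition~\ref{prop:HL} with $y=w$. In view of~\eqref{eq:member}, the operator $1-wx$ is invertible if and only if $g\in M$. The same is then true of
\[
b=(1-wx)E=E-\tfrac15\,wv\bigl(3gE-4\sqrt m\,q_0\bigr),
\]
which is finitely supported and has rational coefficients. A positive integer multiple of $b^*b$ is the required element.
\end{proof}

\subsection{The top of the spectrum in a free product}\label{sub:edge}

The element just constructed is positive whether or not $g\in M$. For the second reduction we need the edge of the spectrum to cross zero.

Let $A$ be a group and let $w$ be a new free generator. For $\zeta\in\C$ with $|\zeta|<1$, define the self-adjoint element
\[
\sigma_\zeta=\frac{\zeta w+\bar\zeta w^{-1}-2|\zeta|^2}{1-|\zeta|^2}.
\]

\begin{proposition}\label{prop:edge}
Let $T\in\Cr(A)$ be non-zero, and put
\[
\gamma=\norm T_2^2,\qquad r=\frac{2\norm T_4^4}{\norm T_2^4}-1 .
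\]
Suppose that $r>1$ and $0<|\zeta|<1$. Then, in $\Cr(A*\langle w\rangle)$,
\[
\gamma\left(1-\frac{(1-|\zeta|\sqrt r)^2}{1-|\zeta|^2}\right)\le\max\spec(T^*\sigma_\zeta T)\le\gamma .
\]
\end{proposition}

The two bounds agree when $|\zeta|=r^{-1/2}$, and they differ only to second order nearby. We first treat the upper bound and the case of equality. The factorisation used below is the standard resolvent identity for free products; see~\cite{CS86,Woe86,Leh01}.

\begin{lemma}\label{lem:edge}
With $T$, $\gamma$, and $r$ as above, $T^*\sigma_\zeta T\le\gamma$ whenever $|\zeta|<1$. If $|\zeta|=r^{-1/2}$, then $\gamma\in\spec(T^*\sigma_\zeta T)$.
\end{lemma}

\begin{proof}
We use~\eqref{eq:proj} with $A_1=A$ and $A_2=\langle w\rangle$. We have $1-\sigma_\zeta=(1-\zeta w)^*(1-\zeta w)/(1-|\zeta|^2)$. This operator is strictly positive, and its inverse is the Poisson kernel
\[
R=1+y,\qquad y=\sum_{n=1}^\infty\bigl(\zeta^nw^n+\bar\zeta^nw^{-n}\bigr).
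\]
As $\tau(R)=1$, we have $\Pi_2R\Pi_2=\Pi_2$. Thus $\norm{R^{1/2}\Pi_2}=1$, so $R^{1/2}\Pi_2R^{1/2}\le1$ and $\Pi_2\le R^{-1}$. It follows that
\[
\sigma_\zeta=1-R^{-1}\le1-\Pi_2\le\Pi_1 .
\]
Therefore $T^*\sigma_\zeta T\le T^*\Pi_1T$. The right-hand side has norm $\norm{\Pi_1TT^*\Pi_1}=\tau(TT^*)=\gamma$, which proves the first claim.

Now let $|\zeta|^2=1/r$, and write $TT^*=\gamma(1+x)$. Both $x$ and $y$ are centred, and
\[
\norm x_2^2=\frac{\norm T_4^4}{\gamma^2}-1=\frac{r-1}2,\qquad
\norm y_2^2=\frac{2|\zeta|^2}{1-|\zeta|^2}=\frac2{r-1}.
\]
By Proposition~\ref{prop:HL}, $1-yx$ is not invertible. Since $\sigma_\zeta=R^{-1}y$, we have
\[
1-\gamma^{-1}\sigma_\zeta TT^*=R^{-1}\bigl(1+y-y(1+x)\bigr)=R^{-1}(1-yx).
\]
So $\gamma$ lies in the spectrum of $(\sigma_\zeta T)T^*$. As $\gamma\ne0$, it also lies in the spectrum of $T^*(\sigma_\zeta T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
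Only the lower bound remains. Let $\omega=\zeta/|\zeta|$ and $t_0=r^{-1/2}\in(0,1)$. By Lemma~\ref{lem:edge}, there is a state $\phi$ on $\Cr(A*\langle w\rangle)$ with $\phi(T^*\sigma_{\omega t_0}T)=\gamma$. For $0\le t<1$, put
\begin{align*}
p(t)&=(1-t^2)\bigl(\gamma-\phi(T^*\sigma_{\omega t}T)\bigr)\\
&=\gamma(1-t^2)-t\,\phi\bigl(T^*(\omega w+\bar\omega w^{-1})T\bigr)+2t^2\phi(T^*T).
\end{align*}
This is a real polynomial of degree at most $2$ with $p(0)=\gamma$. It is non-negative on $[0,1)$ by Lemma~\ref{lem:edge}, and it vanishes at the interior point $t_0$. Hence $t_0$ is a double root, and $p(t)=\gamma(1-t\sqrt r)^2$. Setting $t=|\zeta|$ gives
\[
\max\spec(T^*\sigma_\zeta T)\ge\phi(T^*\sigma_\zeta T)=\gamma-\frac{\gamma(1-|\zeta|\sqrt r)^2}{1-|\zeta|^2}.\qedhere
\]
\end{proof}

\subsection{Positivity}\label{sub:pos}

We now construct an operator $T$ for which $\gamma$ and $r$ are explicit functions of $f(g)$. Keep the notation of Lemma~\ref{lem:column}. Let $u_0,\dots,u_{m-1}$ be new free generators, let $A=G*\langle v,u_0,\dots,u_{m-1}\rangle$, and put
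\begin{equation}\label{eq:T}
\beta=\frac{m+1}{2m},\qquad T=(1+\iu)\beta\,u_0g+\sum_{j=0}^{m-1}u_jW_j\in\Cr(A).
\end{equation}
For a real variable $\delta\ge0$, define
\begin{equation}\label{eq:gr}
\gamma(\delta)=1+2\beta^2+2\beta\delta,\qquad
r(\delta)=1+\frac{8\beta^2(1/m-\delta^2)+2(1-1/m)(2\gamma(\delta)-1)}{\gamma(\delta)^2}.
\end{equation}

\begin{lemma}[Proof in Appendix~\ref{app:moments}]\label{lem:moments}\hfil
\begin{enumerate}
\item For $\delta=f(g)/\sqrt m$ we have $\norm T_2^2=\gamma(\delta)$ and $2\norm T_4^4/\norm T_2^4-1=r(\delta)$.
\item The number $\zeta=\gamma(0)/(\gamma(0)+1+\iu/m)\in\Q(\iu)$ satisfies $|\zeta|^2=1/r(0)$.
\item There is an absolute constant $m_0$ such that, for $m\ge m_0$ and $0\le\delta\le m^{-1/2}$,
\[
\gamma(\delta)\le2,\qquad r(\delta)\ge2,\qquad |r(\delta)-r(0)|\le\delta .
\]
\end{enumerate}
\end{lemma}

The factor $1+\iu$ in~\eqref{eq:T} removes an unknown term from the fourth moment. The value of $\beta$ is chosen so that the second item holds.

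\begin{proof}[Proof of Theorem~\ref{thm:reduction}(2)]
Let $m\ge\max(m_0,k+2)$ be a power of $4$, and let $\zeta$ be as in Lemma~\ref{lem:moments}(2). The element
\[
Q=TE=(1+\iu)\beta\,u_0gE+\sum_{j=0}^{m-1}u_jq_j
\]
is finitely supported and has coefficients in $\Q(\iu)$. The same holds for the self-adjoint element
\[
a=\gamma(0)\,E^*E-Q^*\sigma_\zeta Q=E^*\bigl(\gamma(0)-T^*\sigma_\zeta T\bigr)E .
\]
As $E$ is invertible, $a$ is positive if and only if $\max\spec(T^*\sigma_\zeta T)\le\gamma(0)$. Put $\delta=f(g)/\sqrt m$.

If $g\notin M$ then $\delta=0$. The upper bound of Proposition~\ref{prop:edge} shows that $a$ is positive.

If $g\in M$ then $0<\delta\le m^{-1/2}<1$. By Lemma~\ref{lem:moments} and the inequality $|1-\sqrt z|\le|1-z|$ for $z\ge0$,
\[
\frac{\bigl(1-|\zeta|\sqrt{r(\delta)}\bigr)^2}{1-|\zeta|^2}
\le\frac{\bigl(1-r(\delta)/r(0)\bigr)^2}{1-1/r(0)}
=\frac{(r(\delta)-r(0))^2}{r(0)(r(0)-1)}\le\frac{\delta^2}2 .
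\]
The lower bound of Proposition~\ref{prop:edge} now gives
\[
\max\spec(T^*\sigma_\zeta T)\ge\gamma(\delta)-\delta^2=\gamma(0)+2\beta\delta-\delta^2>\gamma(0),
\]
because $2\beta>1>\delta$. So $a$ is not positive. Clearing denominators in $a$ completes the proof.
\end{proof}

\section{Positivity for Products of Free Groups}\label{sec:products}

Theorem~\ref{thm:reduction} uses a free factor next to the group that carries the undecidable problem. A direct product does not supply one. Here we use rapid decay in its place, and we obtain exact $\ell^2$-norms by counting words.

\begin{theorem}\label{thm:products}
The following problems are undecidable, even for elements with integer coefficients:
\begin{enumerate}
\item \textsc{Strict Positivity} for $\F_2\times\F_2$;
\item \textsc{Positivity} for $\F_2\times\F_2\times\Z$.
\end{enumerate}
\end{theorem}

Both reductions start from Post's Correspondence Problem~\cite{Pos46}. An instance consists of finite alphabets $\Sigma,\Delta$ and two morphisms $\varphi_1,\varphi_2\colon\Sigma^*\to\Delta^*$. A \emph{solution} is a non-empty word $x$ with $\varphi_1(x)=\varphi_2(x)$, and the existence of a solution is undecidable.

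\subsection{Words with the same image}

We turn solutions into coincidences between products of group elements, as in the freeness problem for matrix semigroups~\cite{KBS91}. Recording the vertices of a graph by extra free generators is a familiar device; compare~\cite{LS08}.

Consider a directed graph with vertices $0,1,2$ and the following labelled edges, where $\#$ is a new letter.
\begin{itemize}
\item For $j\in\{1,2\}$ and $\alpha\in\Sigma$, there are edges $0\to j$ and $j\to j$, each labelled $(\alpha,\varphi_j(\alpha))$.
\item For $j\in\{1,2\}$, there is an edge $j\to0$ labelled $(\#,\#)$.
\item There are loops at $0$ labelled $(\diamond_1,\#),(\diamond_2,\#),\dots$, with distinct new letters $\diamond_l$. We add enough of them to make the total number of edges a square $N^2$.
\end{itemize}
Let $F$ be the free group on $\Sigma$, $\#$, the $\diamond_l$, and three further letters $s_0,s_1,s_2$. Let $F'$ be the free group on $\Delta\cup\{\#\}$. To an edge $\eta\colon p\to q$ labelled $(\alpha,y)$ we assign
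\[
\hat\eta=(s_p\,\alpha\,s_q^{-1},\,y)\in F\times F'.
\]
We regard $F\times F'$ as a subgroup of $\F_2\times\F_2$ through a computable embedding.

An \emph{edge word} is any finite sequence of edges, not necessarily a path. Its \emph{image} is the product of the corresponding elements $\hat\eta$. For non-empty $x\in\Sigma^*$ and $j\in\{1,2\}$, the \emph{excursion} $X_j(x)$ is the path from $0$ to $0$ through $j$ whose first labels spell $x\#$. Distinct occurrences of excursions as factors of an edge word are disjoint. To \emph{flip} such an occurrence is to replace $X_j(x)$ by $X_{3-j}(x)$.

\begin{lemma}\label{lem:flip}
Two edge words have the same image if and only if one is obtained from the other by flipping some excursions $X_j(x)$ in which $x$ is a solution.
\end{lemma}

\begin{proof}
The image of $X_j(x)$ is $(s_0\,x\#\,s_0^{-1},\varphi_j(x)\#)$, which gives one direction.

Conversely, consider the first coordinate of the image of an edge word. The only cancellations are those of pairs $s_q^{-1}s_q$ between two consecutive edges that form a path. So the reduced form determines the first labels of all the edges, the division of the edge word into maximal paths, and the endpoints of these paths.

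Cut each maximal path at its visits to $0$. The cuts come exactly after the edges whose first label is not in $\Sigma$, so their positions are known. A piece that is a loop at $0$ is determined by its first label. Any other piece uses just one of the vertices $1$ and $2$, and is determined once that vertex is known. The vertex is known if it is an endpoint of the piece, since it is then an endpoint of a maximal path. The remaining pieces are excursions. Thus two edge words with the same first coordinate differ only by flips.

The second coordinate is a positive word in $\Delta\cup\{\#\}$. Cutting it after each $\#$ corresponds to cutting the edge word after each edge whose first label is not in $\Sigma$. Each of the resulting segments contains at most one excursion, which is then its suffix. If the second coordinates also agree, we may compare them segment by segment, and we find that $\varphi_1(x)=\varphi_2(x)$ for every flipped excursion.
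\end{proof}

\subsection{Strict Positivity for \texorpdfstring{$\F_2\times\F_2$}{F2 x F2}}

\begin{proof}[Proof of Theorem~\ref{thm:products}(1)]
Give the edge $2\to0$ the sign $-1$ and every other edge the sign $+1$, and put
\[
z=\frac1N\sum_\eta\operatorname{sign}(\eta)\,\hat\eta .
\]
Expand $z^n$ as a sum over edge words of length $n$. A flip reverses the product of the signs. By Lemma~\ref{lem:flip}, the words that contain an excursion along a solution therefore cancel, and the other words have pairwise distinct images. So $N^{2n}\norm{z^n}_2^2$ is the number of edge words of length $n$ that contain no such excursion.

Suppose that there is no solution. Then all edge words have distinct images, and the vectors $z^ne_1$ are orthonormal. By rapid decay, $z$ has spectral radius $1$. Hence $1-z$ is not invertible, by Lemma~\ref{lem:critical}.

Suppose instead that there is a solution, with an excursion of length $\ell$. Splitting edge words into blocks of length $\ell$ gives
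\[
\norm{z^{\ell n}}_2^2\le(1-N^{-2\ell})^n .
\]
By rapid decay, the spectral radius of $z$ is less than $1$, and $1-z$ is invertible.

Thus $N^2(1-z)^*(1-z)$, which has integer coefficients, is strictly positive if and only if the instance has a solution.
\end{proof}

\subsection{Positivity for \texorpdfstring{$\F_2\times\F_2\times\Z$}{F2 x F2 x Z}}

Without the signs, coincidences increase the spectral radius. The central factor lets us test a resolvent bound along a whole interval.

\begin{proof}[Proof of Theorem~\ref{thm:products}(2)]
Now put $z=N^{-1}\sum_\eta\hat\eta$. Let $C$ and $s$ be the constants in~\eqref{eq:rd} for $\F_2\times\F_2$, and let $L\ge1$ be an integer bounding the word lengths of the $\hat\eta$. With $K=CL^s\,s!$, define
\[
a(t)=K^2(1-tz)^*(1-tz)-(1-t)^{2s+2}\qquad(0\le t\le1).
\]

If there is no solution, then $\norm{z^n}_2=1$ for all $n$, and
\[
\norm{z^n}\le C(1+nL)^s\le K\binom{n+s}{s}.
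\]
Hence $\norm{(1-tz)^{-1}}\le K(1-t)^{-s-1}$ for $t<1$, which gives $a(t)\ge0$. Clearly $a(1)\ge0$ as well.

Suppose that there is a solution, with an excursion of length $\ell$. The number $N^{2n}\norm{z^n}_2^2$ counts the ordered pairs of edge words of length $n$ with the same image. Such pairs can be concatenated, so $\norm{z^{\ell n}}_2\ge\norm{z^\ell}_2^n$. Moreover $\norm{z^\ell}_2>1$, so $z$ has spectral radius $\rho>1$.

Choose $\omega$ of modulus $1$ such that $1-\omega z/\rho$ is not invertible. For $0<t<1/\rho$, the coefficients of $(1-t\omega z)^{-1}$ are bounded in modulus by those of $(1-tz)^{-1}$, and hence $\norm{(1-t\omega z)^{-1}}\le\norm{(1-tz)^{-1}}$. The left-hand side is unbounded as $t\to1/\rho$. So $1-z/\rho$ is not invertible, and $a(1/\rho)$ is not positive.

Finally, let $c$ generate the factor $\Z$, and substitute $(2+c+c^{-1})/4$ for $t$ in the polynomial $a(t)$. The algebra $\Cr(\F_2\times\F_2\times\Z)$ consists of the continuous functions from the unit circle to $\Cr(\F_2\times\F_2)$, and $(2+c+c^{-1})/4$ is a scalar function with range $[0,1]$. The resulting element has rational coefficients, and it is positive if and only if the instance has no solution.
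\end{proof}

\section{Conclusions}

Over a hyperbolic group, the bottom of the spectrum of a self-adjoint element can be approximated effectively. Its sign can therefore be found whenever it is non-zero. Our results show that the remaining case cannot be recognised in general, even if one is told in advance that the bottom of the spectrum is non-negative.

The argument does not cover every hyperbolic group. It needs a hard membership problem, and we obtain no result for surface groups. The elements that we construct also have coefficients of varying sign or argument, so we make no claim about spectral radii of symmetric random walks. We leave open \textsc{Positivity} for $\F_2\times\F_2$ itself, and the question of whether the Gaussian integers can be replaced by $\Z$ in Theorem~\ref{thm:reduction}(2).

Theorems~\ref{thm:hyperbolic} and~\ref{thm:products} show that \textsc{Strict Positivity} is undecidable for every right-angled Artin group whose graph has an induced path or cycle on four vertices. The remaining groups include $\Z^d*\F_2$, where a difficulty of another kind appears. Let $P,Q\in\Z[\Z^d]$, with $Q$ non-vanishing on the torus $\mathbb T^d$. The construction of Subsection~\ref{sub:strict}, combined with numerical integration, would turn an algorithm for \textsc{Strict Positivity} into one that decides whether
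\[
\int_{\mathbb T^d}|P/Q|^2\,d\mu<1 ,
\]
where $\mu$ is normalised Haar measure. Up to a power of $\pi$, these integrals are periods in the sense of Kontsevich and Zagier~\cite{KZ01}. A complete classification of right-angled Artin groups thus appears to require input from transcendence theory.

\appendix

\section{Alternating products}\label{app:HL}

\begin{proof}[Proof of Proposition~\ref{prop:HL}]
Let $z\in\Cr(A_j)$ be centred. By~\eqref{eq:proj} we have $\Pi_jz\Pi_j=0$, so $z=z^++z^0+z^-$, where
\[
z^+=(1-\Pi_j)z\Pi_j=z\Pi_j,\qquad z^0=(1-\Pi_j)z(1-\Pi_j),\qquad z^-=\Pi_jz(1-\Pi_j)=\Pi_jz .
\]
Applying~\eqref{eq:proj} to $z^*z$ and $zz^*$ gives $\norm{z^+}=\norm{z^-}=\norm z_2$. Also $\norm{z^0}\le\norm z$.

Expand each of the $2n$ factors of $(yx)^n$ in this way. Since $(1-\Pi_1)(1-\Pi_2)=0$, a term vanishes if a factor of type $-$ or $0$ stands immediately to the left of a factor of type $+$ or $0$. The surviving terms consist of some factors of type $+$, then at most one of type $0$, then some of type $-$. There are $4n+1$ of them, so
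\[
\norm{(yx)^n}\le(4n+1)\,\norm x\,\norm y\,\bigl(\norm x_2\norm y_2\bigr)^{n-1}.
\]
Hence the spectral radius of $yx$ is at most $\norm x_2\norm y_2$, which proves the first assertion.

The vector $(yx)^ne_1$ is supported on reduced words with exactly $2n$ letters. Its coefficient at such a word is the product of the corresponding coefficients of $y$ and $x$, so its norm is $(\norm x_2\norm y_2)^n$. The second assertion now follows from Lemma~\ref{lem:critical}.
\end{proof}

\section{The second and fourth moments}\label{app:moments}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
(1) Put $c=(1+\iu)\beta$. Then $T=\sum_ju_jX_j$, where $X_0=W_0+cg$ and $X_j=W_j$ for $j\ge1$. All the $X_j$ lie in $\Cr(G*\langle v\rangle)$, and
\[
T^*T=S+\sum_{j\ne l}X_j^*u_j^{-1}u_lX_l,\qquad S=\sum_jX_j^*X_j .
\]
The operator $S$ and the terms of the sum over $j\ne l$ have pairwise disjoint supports, as one sees from the exponent sums of $u_0,\dots,u_{m-1}$. For $j\ne l$, the map $(g_1,g_2)\mapsto g_1u_j^{-1}u_lg_2$ is injective on pairs of elements of $G*\langle v\rangle$. Hence
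\begin{equation}\label{eq:fourth}
\norm T_2^2=\tau(S),\qquad \norm T_4^4=\norm S_2^2+\sum_{j\ne l}\norm{X_j}_2^2\norm{X_l}_2^2 .
\end{equation}

Let $V=g^{-1}W_0$. By Lemma~\ref{lem:column}, we have $\tau(V)=\delta$ and $\norm V_2^2=1/m$, and
\[
S=1+2\beta^2+Y,\qquad Y=\bar cV+cV^* .
\]
Thus $\tau(Y)=2\beta\delta$ and $\tau(S)=\gamma(\delta)$, which we abbreviate to $\gamma$. The coefficients of $V$ are real, so $\tau(V^2)$ is real. As $c^2+\bar c^{\,2}=0$, we obtain
\[
\tau(Y^2)=2|c|^2\norm V_2^2+(c^2+\bar c^{\,2})\,\tau(V^2)=\frac{4\beta^2}m .
\]
Consequently,
\[
\norm S_2^2=\gamma^2+\tau(Y^2)-\tau(Y)^2=\gamma^2+4\beta^2(1/m-\delta^2).
\]

Next, $\norm{X_j}_2^2=1/m$ for $j\ge1$, and so $\norm{X_0}_2^2=\gamma-(1-1/m)$. Therefore
\[
\sum_{j\ne l}\norm{X_j}_2^2\norm{X_l}_2^2
=\gamma^2-\Bigl(\gamma-1+\frac1m\Bigr)^2-\frac{m-1}{m^2}
=\Bigl(1-\frac1m\Bigr)(2\gamma-1).
\]
Substituting into~\eqref{eq:fourth} gives $2\norm T_4^4/\gamma^2-1=r(\delta)$.

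\smallskip
(2) From~\eqref{eq:gr} we get
\[
\gamma(0)^2\,r(0)=4\beta^4+12\beta^2+3-\frac2m=(2\beta^2+2)^2+4\beta^2-1-\frac2m .
\]
Since $2\beta=1+1/m$, this equals $(\gamma(0)+1)^2+1/m^2=|\gamma(0)+1+\iu/m|^2$.

\smallskip
(3) The quantities $\gamma$, $r$, and $\partial r/\partial\delta$ are rational functions of $(1/m,\delta)$, continuous at $(0,0)$. Their values there are $3/2$, $25/9$, and $-16/27$, respectively. So for all sufficiently large $m$ we have $\gamma\le2$, $r\ge2$, and $|\partial r/\partial\delta|\le1$ throughout $0\le\delta\le m^{-1/2}$. The last inequality of the lemma follows by the mean value theorem.
\end{proof}

\end{document}
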